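\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the convergence rate of the Euler--Maruyama scheme for diffusions with $L^q-L^\rho$ drift and additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a stochastic differential equation with additive Brownian noise and drift in $L^q-L^\rho$, where $\alpha=1-\frac d\rho-\frac2q>0$. Jourdain and Menozzi proved that the densities of two Euler schemes with truncated drift and randomized time converge at rate $h^{\alpha/2}$, pointwise and with a Gaussian weight, up to logarithmic factors in borderline cases. We give a short self-contained proof. It requires no preliminary uniform heat kernel bound or H\"older estimate for the scheme, and no compactness argument. One estimate shows that the density of the scheme nearly solves the Duhamel equation of the diffusion, and a comparison lemma for this equation then gives the result. No logarithm is lost for bounded drifts.
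\end{abstract}

\noindent\textbf{MSC2020:} Primary 60H35, 60H10; secondary 65C30.\\
\textbf{Keywords:} singular drift, Euler scheme, weak error, Duhamel formula.

\section{Introduction}

This paper concerns the time discretization of the $\R^d$-valued equation
\begin{equation}\label{sde}
X_t=x+W_t+\int_0^t b(s,X_s)\,ds,\qquad t\in[0,T],
\end{equation}
where $W$ is a Brownian motion and $T<\infty$. The drift is a measurable function such that
\begin{equation}\label{KR}
\|b\|:=\|b\|_{L^q([0,T],L^\rho(\R^d))}<\infty,\qquad \rho,q\in[2,\infty],\qquad \alpha:=1-\frac d\rho-\frac2q>0.
\end{equation}
Under this condition \eqref{sde} is strongly well posed, by the work of Krylov and R\"ockner \cite{KR}.

Since $b$ may be unbounded and has no regularity in time, Jourdain and Menozzi \cite{JM} truncate it and evaluate it at random times. Let $h=T/n$ with $n\ge1$, fix $B>0$, and let $\Pi_M$ be the projection of $\R^d$ onto the centered closed ball of radius $M$. Their two truncations are
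\begin{equation}\label{cut}
b^h(t,y)=\Pi_{Bh^{-(1-\alpha)/2}}\big(b(t,y)\big),\qquad
\bar b^h(t,y)=\I_{\{t\ge h\}}\,\Pi_{Bh^{-1/2}}\big(b(t,y)\big).
\end{equation}
When $\alpha=1$, one takes $B\ge\|b\|$ in the first one, so that $b^h=b$ a.e. Let $U_0,\dots,U_{n-1}$ be independent of each other and of $W$, with $U_k$ uniform on $[kh,(k+1)h]$. The first scheme is
\begin{equation}\label{euler}
X^h_t=x+W_t+\int_0^t b^h(V_s,X^h_{\tau_s})\,ds,\qquad \tau_s=h\lfloor s/h\rfloor,\quad V_s=U_{\lfloor s/h\rfloor}.
\end{equation}
The second scheme, $\bar X^h$, uses $\bar b^h$ in place of $b^h$.

For the strong error of Euler schemes, rates close to $1/2$ are known without any continuity of the drift. See Dareiotis, Gerencs\'er and L\^e \cite{DGL} for bounded drifts, and L\^e and Ling \cite{LL} for drifts satisfying \eqref{KR}.

Our subject is the weak error. For smooth coefficients it has order one, both for test functions \cite{TT} and for densities \cite{BT}. For bounded measurable drifts, Bencheikh and Jourdain \cite{BJ} obtained order $1/2$ in total variation by expanding both laws around the heat kernel. Jourdain and Menozzi \cite{JM} developed this idea into the pointwise estimate of order $\alpha/2$ that we reprove here. Their method was extended to stable noise and to other classes of drifts in \cite{FJM,FM,FIM}. More recently, Hao, L\^e and Ling \cite{HLL} and Jourdain and Menozzi \cite{JM26} obtained better rates when the difference of the densities is measured in Lebesgue norms. Those estimates do not contain the pointwise Gaussian bound.

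The proofs of the pointwise bound in \cite{JM,FJM} rest on three estimates for the density of the scheme, all uniform in $h$: a Gaussian upper bound, a H\"older estimate in time and a H\"older estimate in space. Estimates for the diffusion are deduced by tightness and identification of the martingale problem. The error is then split into six terms and controlled by a singular Gronwall lemma.

We also expand around the heat kernel $p$, so that the density of $X$ solves a linear equation $\Gamma=p+K\Gamma$. Three observations remove the preliminary work.
\begin{itemize}
\item[-] \emph{The scheme needs no uniform bound in advance.} Let $m_h$ be the best constant in its Gaussian upper bound, which is finite for a trivial reason. We bound the error by $m_h$ times a quantity tending to $0$, and this in turn forces $m_h$ to be bounded.
\item[-] \emph{Regularity in time needs no separate proof.} We compare the Duhamel integral of the scheme with $K$ applied to the density frozen at grid times. The same computation works whether the former integral stops at $t$ or at $\tau_t$. Subtracting the two results controls the time increment.
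\item[-] \emph{The diffusion need not be obtained as a limit.} Our comparison lemma for $K$ assumes only integrability against $|b|$, which can be enforced by stopping the drift. It therefore yields both the Gaussian bound for $\Gamma$ and the error bound.
\end{itemize}

Let $g_c(t,\cdot)$ denote the centered Gaussian density on $\R^d$ with covariance $ctI_d$.

\begin{thm}[Pointwise error on the densities]\label{main}
Assume \eqref{KR}. For $t\in(0,T]$, the variables $X_t$, $X^h_t$, $\bar X^h_t$ have continuous densities $\Gamma(0,x,t,\cdot)$, $\Gamma^h(0,x,t,\cdot)$, $\bar\Gamma^h(0,x,t,\cdot)$. For each $c>1$ there is a finite constant $C=C(c,d,\rho,q,T,B,\|b\|)$ such that, for all $h=T/n$, $t\in(0,T]$ and $x,y\in\R^d$,
\begin{align*}
|\Gamma^h(0,x,t,y)-\Gamma(0,x,t,y)|&\le Ch^{\frac\alpha2}\big(1+\I_{\{d=1,\,q=\infty,\,\rho<\infty\}}\ln n\big)\,g_c(t,y-x),\\
|\bar\Gamma^h(0,x,t,y)-\Gamma(0,x,t,y)|&\le Ch^{\frac\alpha2}\,g_c(t,y-x).
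\end{align*}
Moreover, the three densities are bounded by $Cg_c(t,y-x)$.
\end{thm}

\begin{remark}[About the logarithms]
This contains Theorem 1.1 of \cite{JM} (we refer to the arXiv version), where both bounds also carry a logarithm when $\alpha=1$. The bound for the second scheme is recalled without that logarithm in \cite{JM26}. The one remaining here comes only from the truncation error.
\end{remark}

\begin{remark}[About what is borrowed]
The comparison of Duhamel expansions comes from \cite{BJ,JM}. The elementary Gaussian inequalities, the separate treatment of the first and last steps, the exchange of $s$ with $V_s$, and the bound on $b-b^h$ by a power of $|b|$ all appear in some form in \cite{JM}. Lemma \ref{comp} combines two classical facts on Kato-class perturbations: smallness relative to a majorizing kernel \cite{Z,JS}, and the contraction used, together with localization, to prove weak uniqueness \cite{BC,CW,Jin}. What is new, to our knowledge, is their arrangement through the three observations above. Everything needed is proved below, apart from the existence of a solution to \eqref{sde}. Uniqueness is not used, and the proof applies to any weak solution.
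\end{remark}

Section \ref{sec2} states one proposition for the scheme and one for the diffusion, and deduces the theorem. They are proved in Sections \ref{sec3} and \ref{sec4}. Two standard computations are given in the Appendix.

Constants $C$ may vary from line to line and depend only on the parameters listed in the theorem. We write $f_t=f(t,\cdot)$, $\|\cdot\|_\nu$ for the norm of $L^\nu(\R^d)$, $\nu'$ for the exponent conjugate to $\nu$, and $*$ for convolution in space.

\section{Proof of the convergence rate}\label{sec2}

Translating $b$, we assume $x=0$ and omit the arguments $(0,x)$. Fix $c>1$ and set
\[
p_t=g_1(t,\cdot),\qquad G_t=g_c(t,\cdot),\qquad H_t=t^{-\frac12}G_t,\qquad \gamma=\frac12+\frac d{2\rho}=\frac1{q'}-\frac\alpha2 .
\]
For functions $f$ on $Q=(0,T]\times\R^d$, define the Duhamel operator and its majorant by
\begin{align*}
(Kf)_t(y)&=-\int_0^t\!\!\int_{\R^d} f_s(z)\,b_s(z)\cdot\nabla p_{t-s}(y-z)\,dz\,ds,\\
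(\A f)_t(y)&=\int_0^t\!\!\int_{\R^d} f_s(z)\,|b_s(z)|\,|\nabla p_{t-s}(y-z)|\,dz\,ds.
\end{align*}
We treat the two schemes together. From now on $b^h,X^h,\Gamma^h$ refer to either of them, and $\eps_h$ is the corresponding factor between $C$ and $g_c$ in Theorem \ref{main}. Thus $h^{\alpha/2}\le\eps_h$, and $\eps_h\to0$ as $n\to\infty$.

\subsection{Two key propositions}

\begin{prop}[Approximate Duhamel equation for the scheme]\label{scheme}
For each $t\in(0,T]$, $X^h_t$ has a continuous density $\Gamma^h_t$. The number $m_h:=\sup_Q\Gamma^h/G$ satisfies $1\le m_h\le C^n$, and for each $t\in(0,T]$,
\begin{equation}\label{cons}
|\Gamma^h_t-p_t-(K\Gamma^h)_t|\le Cm_h\eps_h\,G_t\quad\text{a.e. on }\R^d.
\end{equation}
\end{prop}

\begin{prop}[Duhamel equation for the diffusion]\label{diff}
There is a measurable function $\Gamma$ on $Q$ such that $|\Gamma|\le CG$, $\Gamma=p+K\Gamma$, and $\Gamma_t$ is a density of $X_t$ for each $t\in(0,T]$.
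\end{prop}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Auxiliary lemmas}

\begin{lem}[Gaussian convolutions]
Fix $t\in(0,T]$ and put $\delta_s=s\wedge(t-s)$ for $0<s<t$. For $\nu\in[1,\infty]$ and nonnegative measurable functions $\psi$ on $\R^d$ and $\phi,w$ on $(0,T)$,
\begin{align}
H_{t-s}*(\psi G_s)&\le\|\psi\|_\nu\,\delta_s^{-\frac12-\frac d{2\nu}}\,G_t,\label{space}\\
\int_0^t\phi(s)\,w(\delta_s)\,ds&\le2\|\phi\|_{L^\nu(0,T)}\|w\|_{L^{\nu'}(0,T)}.\label{holder}
\end{align}
In particular, for $\theta>\alpha/2$ and $\ell>0$,
\begin{equation}\label{time}
\int_0^t\phi(s)\,\delta_s^{-\gamma}\Big(1\wedge\frac{\ell}{\delta_s}\Big)^{\theta}ds\le C_\theta\|\phi\|_{L^q(0,T)}\,\ell^{\frac\alpha2}.
\end{equation}
\end{lem}

\begin{proof}
The function $z\mapsto G_s(z)G_{t-s}(y-z)/G_t(y)$ is a Gaussian probability density with covariance $c\frac{s(t-s)}tI_d$. As $s(t-s)/t\ge\delta_s/2$, it is bounded by $\delta_s^{-d/2}$, so its $L^{\nu'}$ norm is at most $\delta_s^{-d/(2\nu)}$. H\"older's inequality gives \eqref{space}. It also gives \eqref{holder}, since $w(\delta_s)\le w(s)+w(t-s)$. Finally, $w(u)=u^{-\gamma}(1\wedge\ell/u)^\theta$ belongs to $L^{q'}(0,\infty)$ because $\gamma<1/q'<\gamma+\theta$, and by scaling its norm is a constant times $\ell^{1/q'-\gamma}=\ell^{\alpha/2}$.
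\end{proof}

The next two lemmas are standard. They are proved in Appendices \ref{appA} and \ref{appB}.

\begin{lem}[Perturbations of the heat kernel]\label{gauss}
Let $B_0=B(1\vee T^{\alpha/2})$. For $u>0$, $v,\tilde v\in[u/2,u]$, $|\xi|\le B_0\sqrt u$, $z\in\R^d$ and $j\in\{0,1\}$,
\begin{align}
|\nabla^jp_v(z-\xi)|&\le Cu^{-\frac j2}G_u(z),\label{g1}\\
|\nabla^jp_v(z-\xi)-\nabla^jp_{\tilde v}(z)|&\le C\Big(\frac{|v-\tilde v|}u+\frac{|\xi|}{\sqrt u}\Big)u^{-\frac j2}G_u(z).\label{g2}
\end{align}
\end{lem}

\begin{lem}[Duhamel formula for an It\^o process]\label{duh}
Let $Y_t=W_t+\int_0^t\beta_s\,ds$ with $\beta$ progressively measurable. If $t\in(0,T]$ satisfies $\int_0^t(t-s)^{-1/2}\,\E|\beta_s|\,ds<\infty$, then $Y_t$ has the density
\[
y\mapsto p_t(y)-\int_0^t\E\big[\beta_s\cdot\nabla p_{t-s}(y-Y_s)\big]\,ds .
\]
\end{lem}

By \eqref{g1}, $p\le CG$ and $|\nabla p|\le CH$. We record that
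\begin{equation}\label{AG}
\A G\le CG,\qquad \int_{\R^d}|b_s|\,G_s\le\|b_s\|_\rho\,s^{-\frac d{2\rho}},\qquad |b|G\in L^1(Q).
\end{equation}
The first bound follows from \eqref{space} and \eqref{time} with $\ell=T$, and the other two from H\"older's inequality.

The following lemma replaces Gronwall's. It does not require $f/G$ to be bounded beforehand.

\begin{lem}[Comparison]\label{comp}
Let $\eta\ge0$ and let $f\ge0$ be measurable, with $|b|f\in L^1(Q)$ and $f\le\eta G+\A f$ a.e. on $Q$. Then $\A f\le C\eta G$ everywhere on $Q$.
\end{lem}

\begin{proof}
For $\lambda>0$, set $\Phi_t=e^{\lambda t}G_t$ and $\mathcal N(w)=\int_Qe^{-\lambda t}|b_t(y)|\,w_t(y)\,dy\,dt$. By scaling, $u\mapsto u^{-\gamma}e^{-\lambda u}$ has norm $C\lambda^{-\alpha/2}$ in $L^{q'}(0,\infty)$. Hence \eqref{space} and \eqref{holder} give
\[
(\A\Phi)_t\le C\Phi_t\int_0^t\|b_s\|_\rho\,\delta_s^{-\gamma}e^{-\lambda\delta_s}\,ds\le C\lambda^{-\frac\alpha2}\Phi_t .
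\]
Since $\|\nabla p_u\|_{\rho'}=Cu^{-\gamma}$, Tonelli's theorem and H\"older's inequality give, for $w\ge0$,
\[
\mathcal N(\A w)\le C\mathcal N(w)\sup_{s<T}\int_s^T\|b_t\|_\rho\,(t-s)^{-\gamma}e^{-\lambda(t-s)}\,dt\le C\lambda^{-\frac\alpha2}\mathcal N(w).
\]
Choose $\lambda$ so that both factors $C\lambda^{-\alpha/2}$ are at most $1/2$, and take $w=(f-2\eta\Phi)^+$. Then
\[
\A f\le 2\eta\,\A\Phi+\A w\le\eta\Phi+\A w .
\]
The hypothesis now gives $w\le\A w$ a.e., so $\mathcal N(w)\le\frac12\mathcal N(w)$. As $\mathcal N(w)\le\mathcal N(f)<\infty$, we get $|b|w=0$ a.e. Thus $\A w=0$ everywhere, and $\A f\le\eta e^{\lambda T}G$.
\end{proof}

\subsubsection{Derivation of the error bounds}

Let $f=|\Gamma^h-\Gamma|$. Since $f\le(m_h+C)G$, \eqref{AG} shows that $|b|f\in L^1(Q)$. By the two propositions, for each $t$ we have $f_t\le Cm_h\eps_hG_t+(\A f)_t$ a.e. Lemma \ref{comp} therefore gives, for each $t\in(0,T]$,
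\begin{equation}\label{almost}
|\Gamma^h_t-\Gamma_t|\le Cm_h\eps_h\,G_t\quad\text{a.e. on }\R^d.
\end{equation}
As $|\Gamma|\le CG$ and $\Gamma^h_t$ is continuous, it follows that
\[
m_h\le C_1+C_1\eps_hm_h
\]
with $C_1$ independent of $h$. Choose $n_0$ such that $C_1\eps_h\le1/2$ for $n\ge n_0$. Since $m_h$ is finite, $m_h\le2C_1$ for $n\ge n_0$. For $n<n_0$ we have $m_h\le C^{n_0}$. So $m_h$ is bounded uniformly in $h$.

By \eqref{almost}, $\Gamma_t$ is then a limit in $L^\infty(\R^d)$ of continuous functions, so it has a continuous version. For this version \eqref{almost} and the bound $\Gamma_t\le CG_t$ hold at every point. This proves Theorem \ref{main}. \qed

\section{Approximate Duhamel equation for the Euler scheme}\label{sec3}

We prove Proposition \ref{scheme}. Write $\beta_s=b^h(V_s,X^h_{\tau_s})$ and $\xi_s=(s-\tau_s)\beta_s$. Both truncations satisfy $|b^h|\le|b|\wedge B_0h^{-1/2}$, so
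\begin{equation}\label{step}
X^h_s=X^h_{\tau_s}+\xi_s+(W_s-W_{\tau_s}),\qquad |\xi_s|\le B_0\sqrt{s-\tau_s}.
\end{equation}
The variables $X^h_{\tau_s}$, $V_s$ and $W_s-W_{\tau_s}$ are independent.

\subsection{Existence of the density and a rough Gaussian bound}

For $t=kh+u$ with $0<u\le h$, the variable $X^h_t$ has the density
\[
\Gamma^h_t(y)=\E\big[p_u(y-X^h_{kh}-u\beta_{kh})\big]\le C\,\E\big[G_u(y-X^h_{kh})\big],
\]
where we used \eqref{g1}. It is continuous in $y$ by dominated convergence. Induction on $k$ and the semigroup property of $G$ give $m_h\le C^n$. Since $\Gamma^h_t$ and $G_t$ both have mass one, $m_h\ge1$.

\subsection{The estimate for the frozen density}

Set $F_s=\Gamma^h_{\tau_s}$ for $s\ge h$ and $F_s=0$ for $s<h$. Since $s/2\le\tau_s\le s$ when $s\ge h$, we have $F\le Cm_hG$. We claim that, for $t\in(0,T]$ and every positive $r\in\{t,\tau_t\}$,
\begin{equation}\label{frozen}
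|\Gamma^h_r-p_r-(KF)_t|\le Cm_h\eps_h\,G_t\quad\text{a.e. on }\R^d.
\end{equation}

Apply Lemma \ref{duh} at time $r$ to the bounded drift $\beta$, and integrate out the Brownian increment in \eqref{step}. For a.e. $y$ we get $\Gamma^h_r(y)-p_r(y)=-\int_0^rI_s\,ds$, while $(KF)_t(y)=-\int_0^tJ_s\,ds$, where
\[
I_s=\E\big[\beta_s\cdot\nabla p_{r-\tau_s}(y-X^h_{\tau_s}-\xi_s)\big],\qquad
J_s=\int_{\R^d}F_s(z)\,b_s(z)\cdot\nabla p_{t-s}(y-z)\,dz .
\]
Fix $y$. We compare the two integrals on $D=[h,\tau_t-h)$, a possibly empty union of whole steps contained in $[0,r)$. Outside $D$ we bound each of them separately.

\medskip\noindent\emph{Size of the integrands.}
Put $u_s=t-\tau_s$. For $s<r$ we have
\begin{equation}\label{times}
(u_s-h)\vee\frac{u_s}2\le r-\tau_s\le u_s .
\end{equation}
This is clear if $r=t$, and if $r=\tau_t$ it follows from $t-r\le h\le r-\tau_s$. For either value of $r$, \eqref{g1} and \eqref{step} thus give
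\[
|I_s|\le C\Lambda_s,\qquad\text{where }\ \Lambda_s:=\E\big[|\beta_s|\,H_{u_s}(y-X^h_{\tau_s})\big].
\]
Let $\phi(s)=\|b_s\|_\rho+\E\|b_{V_s}\|_\rho$. The second term is the average of the first over the step containing $s$, so $\|\phi\|_{L^q(0,T)}\le2\|b\|$ by Jensen's inequality. We have
\begin{equation}\label{size}
\Lambda_s+|J_s|\le Cm_h\,\phi(s)\,\delta_s^{-\gamma}\,G_t(y),\qquad h\le s<t.
\end{equation}
For $J_s$ this is \eqref{space}. For $\Lambda_s$, condition on $V_s$, apply \eqref{space} at time $\tau_s$ with $\psi=|b_{V_s}|$, and use $\delta_{\tau_s}\ge\delta_s/2$.

\medskip\noindent\emph{The first and last steps.}
For $s<h$ we have $J_s=0$ and $X^h_{\tau_s}=0$, and $|\beta_s|\le Bh^{(\alpha-1)/2}$ a.s. for both schemes. Hence
\[
\int_0^{h\wedge t}\Lambda_s\,ds\le Bh^{\frac{\alpha-1}2}\,\frac{h\wedge t}{\sqrt t}\,G_t(y)\le Bh^{\frac\alpha2}G_t(y).
\]
On $[h,t)\setminus D$ we have $\delta_s\le2h$. By \eqref{size} and \eqref{time} with $\ell=2h$ and $\theta=1$, the integral of $\Lambda_s+|J_s|$ over this set is at most $Cm_hh^{\alpha/2}G_t(y)$.

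\medskip\noindent\emph{The interior steps.}
For $s\in D$ we have $u_s\ge2h$ and $t-V_s\in[u_s-h,u_s]$. Define
\[
\tilde I_s=\E\big[b^h(V_s,X^h_{\tau_s})\cdot\nabla p_{t-V_s}(y-X^h_{\tau_s})\big].
\]
By \eqref{g2}, \eqref{step} and \eqref{times},
\[
|I_s-\tilde I_s|\le C(h/u_s)^\theta\Lambda_s
\]
with $\theta=1/2$. If $\alpha=1$, then $|\xi_s|\le h\|b\|$ a.s., so $|\xi_s|/\sqrt{u_s}\le Ch/u_s$ and we take $\theta=1$ instead. In both cases $\theta>\alpha/2$. Since $h/u_s\le1\wedge(h/\delta_s)$, \eqref{size} and \eqref{time} yield
\[
\int_D|I_s-\tilde I_s|\,ds\le Cm_hh^{\frac\alpha2}G_t(y).
\]
On each step, $V_s$ is uniformly distributed and independent of $X^h_{\tau_s}$. We may therefore replace $V_s$ by $s$ in $\int_D\tilde I_s\,ds$, which then becomes $\int_DJ_s\,ds$ with $b^h$ in place of $b$. Consequently
\[
\Big|\int_D(\tilde I_s-J_s)\,ds\Big|\le Cm_hR,\qquad R:=\int_D\big(H_{t-s}*(|b_s-b^h_s|\,G_s)\big)(y)\,ds .
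\]

\medskip\noindent\emph{The truncation.}
It remains to show that $R\le C\eps_hG_t(y)$. Let $M$ be the radius in \eqref{cut}. For $s\ge h$ and any $\mu\ge1$,
\[
|b_s-b^h_s|\le|b_s|\,\I_{\{|b_s|>M\}}\le M^{1-\mu}|b_s|^\mu .
\]
If $\alpha=1$, then $R=0$ for the first scheme, and $\mu=2$ gives $R\le C\sqrt h\,G_t(y)$ for the second.

If $\alpha<1$, take $\mu=\rho\wedge q<\infty$. Since $\delta_s\ge h$ on $D$, \eqref{space} with $\nu=\rho/\mu$ and \eqref{holder} with $\nu=q/\mu$ give
\[
R\le CM^{1-\mu}\,\big\|u^{-\frac12-\frac{\mu d}{2\rho}}\big\|_{L^{(q/\mu)'}(h,T)}\,G_t(y).
\]
The size of this norm is governed by
\[
\kappa:=\frac12+\frac{\mu d}{2\rho}-\Big(1-\frac\mu q\Big)=\frac{\mu(1-\alpha)-1}2 .
\]
The number $\mu(1-\alpha)$ is at least $2$ if $\mu=q$, and equals $d+2\rho/q$ if $\mu=\rho$. So if $(d,q)\ne(1,\infty)$, then $\kappa>0$ and the norm is at most $Ch^{-\kappa}$. If $(d,q)=(1,\infty)$, then $\kappa=0$ and the norm is $\int_h^Tdu/u=\ln n$. For the first scheme, $M^{1-\mu}h^{-\kappa}=B^{1-\mu}h^{\alpha/2}$. For the second there is an additional factor $h^{(\mu-1)\alpha/2}$, which absorbs the logarithm. This proves \eqref{frozen}.

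\subsection{Back to the density of the scheme}

For $t\ge h$, subtract the cases $r=t$ and $r=\tau_t$ of \eqref{frozen}. The term $(KF)_t$ cancels, and $|p_t-p_{\tau_t}|\le C(h/t)G_t$ by \eqref{g2}. Therefore
\[
|\Gamma^h_t-F_t|\le Cm_h\Big(\eps_h+1\wedge\frac ht\Big)G_t\quad\text{a.e.}
\]
This also holds for $t<h$, where $F_t=0$. By \eqref{space}, and then \eqref{time} with $\theta=1$ and $\ell\in\{T,h\}$,
\[
|(K\Gamma^h)_t-(KF)_t|\le Cm_hG_t\int_0^t\|b_s\|_\rho\,\delta_s^{-\gamma}\Big(\eps_h+1\wedge\frac h{\delta_s}\Big)ds\le Cm_h\eps_hG_t .
\]
Together with \eqref{frozen} for $r=t$, this gives \eqref{cons}. \qed

\section{Duhamel equation for the diffusion}\label{sec4}

We prove Proposition \ref{diff}. For $N\ge1$, set
\[
\Omega^N_t=\Big\{\int_0^t|b(s,X_s)|\,ds<N\Big\},\qquad \beta_t=b(t,X_t)\,\I_{\Omega^N_t},\qquad Y_t=W_t+\int_0^t\beta_s\,ds .
\]
Then $\int_0^T|\beta_s|\,ds\le N$, and $Y_t=X_t$ on $\Omega^N_t$. By Tonelli's theorem, the hypothesis of Lemma \ref{duh} holds for a.e. $t$. The measure $\P(\Omega^N_t,\,X_t\in dy)\,dt$ is dominated by $\P(Y_t\in dy)\,dt$, so it has a density $f^N$ on $Q$. As $\beta_s$ vanishes outside $\Omega^N_s$, the formula of Lemma \ref{duh} gives
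\[
f^N\le p+\A f^N\quad\text{a.e.},\qquad\text{and moreover}\qquad\int_Q|b|f^N=\E\int_0^T|\beta_s|\,ds\le N .
\]
By Lemma \ref{comp}, $f^N\le CG$ a.e., with $C$ independent of $N$.

The integral in \eqref{sde} converges absolutely a.s., so $\Omega^N_t$ increases to an event of probability one as $N\to\infty$. Hence $\P(X_t\in dy)\,dt$ has a density $f\le CG$. By \eqref{AG} and \eqref{time}, for every $t\in(0,T]$,
\[
\int_0^t(t-s)^{-\frac12}\,\E|b(s,X_s)|\,ds\le C\int_0^t\|b_s\|_\rho\,\delta_s^{-\gamma}\,ds<\infty .
\]
Lemma \ref{duh} now applies to $X$ itself at every time, and shows that $\Gamma_t:=p_t+(Kf)_t$ is a density of $X_t$. In particular $\Gamma=f$ a.e. on $Q$, so $\Gamma=p+K\Gamma$. Finally, $|\Gamma|\le p+C\A G\le CG$. \qed

\appendix

\section{Proof of Lemma \ref{gauss}}\label{appA}

We prove \eqref{g1} for all $j\le3$. By scaling we may take $u=1$. Then $v\in[1/2,1]$ and $|\xi|\le B_0$, so
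\[
|\nabla^jp_v(z-\xi)|\le C(1+|z|)^je^{-|z-\xi|^2/2}\le C(1+|z|)^je^{B_0|z|-|z|^2/2}\le Ce^{-|z|^2/(2c)},
\]
because $c>1$. To obtain \eqref{g2}, integrate the derivative of $(v,\xi)\mapsto\nabla^jp_v(z-\xi)$ along the segment from $(\tilde v,0)$ to $(v,\xi)$. Since $\partial_vp_v=\frac12\Delta p_v$, this derivative is controlled by \eqref{g1} at orders $j+1$ and $j+2$. \qed

\section{Proof of Lemma \ref{duh}}\label{appB}

Let $\varphi\in C_c^\infty(\R^d)$. The function $(s,z)\mapsto(p_{t-s}*\varphi)(z)$, extended by $\varphi$ at $s=t$, has bounded derivatives and solves the backward heat equation on $[0,t]\times\R^d$. It\^o's formula gives
\[
\E\varphi(Y_t)=\int_{\R^d}\varphi(y)p_t(y)\,dy-\int_0^t\E\Big[\beta_s\cdot\int_{\R^d}\varphi(y)\,\nabla p_{t-s}(y-Y_s)\,dy\Big]ds .
\]
As $\|\nabla p_{t-s}\|_1=C(t-s)^{-1/2}$, the hypothesis and Fubini's theorem allow us to integrate in $y$ last. Since $\varphi$ is arbitrary, the lemma follows. \qed

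\end{document}
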